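\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{algo}{Algorithm}

\newcommand{\K}{\mathsf{K}}
\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\uncut}{\textsc{Min-UnCut}}
\newcommand{\decode}{\textsc{Syndrome Decoding}}

\title{The complexity of topological hitting sets on every polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Topological Hitting Set} (THS) asks for the fewest $r$-simplices that meet every cycle in a given nonzero $\Z$-homology class of a simplicial complex. Bauer, Rathod and Zehavi solved it in polynomial time on closed surfaces. We determine its complexity on the triangulations of every compact polyhedron, for every $r$ and every homology class.

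An explicit topological condition divides the instances into \emph{tame} and \emph{wild} ones. A single polynomial-time algorithm solves all tame instances. On the subdivisions of any one wild instance the problem is NP-hard. There it is equivalent, also for approximation, to \uncut{} if $r=1$ and to \decode{} if $r\ge2$. In particular, on any fixed compact $d$-manifold, THS is polynomial for $r\in\{0,d-1,d\}$ and NP-hard for every other $r$ with nonzero homology.

We also classify the global variant, and show that THS on explicitly listed complexes is fixed-parameter tractable in the solution size alone.
\end{abstract}

\section{Introduction}

A set of edges in a graph separates $s$ from $t$ when it meets every $s$--$t$ path. Replacing the paths by the cycles of a homology class gives a cut problem for simplicial complexes. Bauer, Rathod and Zehavi~\cite{BRZ21} introduced this problem as \textsc{Topological Hitting Set}. Their main theorem is that it can be solved in polynomial time on triangulated closed surfaces. They also showed that it is hard on general complexes. This leaves the question of which spaces are easy.

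Three examples with $r=1$ show that neither dimension nor homotopy type gives the answer. On a torus, a minimum hitting set is a shortest dual cycle crossing the given class an odd number of times. On a three-dimensional ball with two points identified, it is a minimum cut between these points. Both are easy to find. Now glue one extra triangle to the torus along an edge. The new space collapses onto the torus, yet we will see that THS is NP-hard on its triangulations.

We show that shortest odd cycles and minimum odd cuts account for all nontrivial tractable cases. On every other space, and for every other class, the problem is NP-hard.

\subsection{Related work}

Besides the surface algorithm, \cite{BRZ21} proves W[1]-hardness in the solution size $k$, for implicitly represented complexes of unbounded dimension. It also gives an FPT algorithm for the parameter $k+\Delta$, where $\Delta$ is the maximum degree of the Hasse graph. A later version appeared as~\cite{BRZ23}. Maxwell and Nayyeri~\cite{MN} study related cuts and flows over the reals.

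The closest subsequent work is by Roos Hoefgeest and Slot~\cite{RS}, who call the problem \emph{minimum homological cut} and allow other coefficient fields. They solve it for $r=0$, and for $r=d-1$ on $d$-complexes embedded in $\mathbb{R}^d$, using shortest paths in a dual graph. They prove NP-hardness for $r=1$, on a space built from the instance being reduced. They also express the real problem for $r=1$ in terms of cocycles. Over $\Z$, their tractable cases and the surfaces of~\cite{BRZ21} are tame. Our lower bound applies to each wild space separately, with the space fixed in advance.

Several of our tools have precedents. For the problem of finding a smallest homologous cycle, there are reductions from maximum cut~\cite{CEN}, from nearest codeword~\cite{CF} and from \uncut~\cite{BMN}. Simulating weights by subdivision is a common device in such reductions. Our gadget for $r=1$ exploits the fact that every graph embeds in a book with three pages~\cite{At}. Our gadget for $r\ge2$ uses three families of disjoint parity checks, as in the reduction from three-dimensional matching to decoding~\cite{BMT}.

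\section{Summary of results}

Let $\zeta$ be a non-bounding $r$-cycle of a complex $\K$. We identify cochains with sets of simplices, and call a cocycle $\eta$ \emph{odd} if $\eta(\zeta)=1$. A simplex is \emph{maximal} if it has no cofacet.

\begin{definition}\label{def:wild}
Let $r\geq1$. Call two $r$-simplices adjacent if they have a common cofacet. The connected classes of this relation are the \emph{blocks}. For a block $B$, let $U_B\subseteq|\K|$ be the union of the open simplices that have a face in $B$. The block is
\begin{itemize}
\item \emph{active} if it contains an odd cocycle;
\item \emph{branched} if one of its members has at least three cofacets or lies in an $(r+2)$-simplex;
\item \emph{essential} (for $r=1$) if some loop in $U_B$ is not null-homologous in $\K$.
\end{itemize}
The instance $(\K,\zeta)$ is \emph{wild} if $\zeta$ contains no maximal simplex and some block is active, branched and, in case $r=1$, essential. All other instances, including those with $r=0$, are \emph{tame}.
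\end{definition}

\noindent\textbf{The classification.} Our main result is the following.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] Whether $(\K,\zeta)$ is tame depends only on the homeomorphism type of the pair $(|\K|,[\zeta])$, and can be tested in polynomial time.
\item[(b)] One algorithm solves THS on all tame instances in polynomial time. The degree of the polynomial does not depend on $r$ or on the space.
\item[(c)] Fix any wild instance $(\K_0,\zeta_0)$. Then THS is NP-hard on the subdivisions of $(\K_0,\zeta_0)$. This restricted problem is equivalent, with preservation of approximation, to \uncut{} if $r=1$ and to \decode{} if $r\ge2$.
\end{enumerate}
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, the tame instances form the unique largest subdivision-closed class on which THS is polynomial.

\medskip\noindent\textbf{Manifolds.} For manifolds the condition depends only on the dimensions.

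\begin{corollary}\label{cor:man}
Let $M$ be a compact connected triangulable $d$-manifold, possibly with boundary, and let $0\ne z\in\HH_r(M)$. On triangulations of $(M,z)$, THS is polynomial if $r\in\{0,d-1,d\}$ and NP-hard otherwise. The same holds for \textsc{Global THS} on $M$.
\end{corollary}

For instance, THS with $r=1$ is NP-hard on the solid torus, on the $3$-torus and on $\mathbb{RP}^3$. Theorem~\ref{thm:global} classifies the global variant on all polyhedra.

\medskip\noindent\textbf{Fixed-parameter tractability.} Section~\ref{sec:fpt} gives an algorithm with running time $(r+1)^k n^{O(1)}$. This removes the parameter $\Delta$ from the algorithm of~\cite{BRZ21}.

\section{Preliminaries}

\subsection{Complexes, cocycles and subdivisions}

Complexes are finite and are given by listing all their $n$ simplices. All coefficients are in $\Z$. A cocycle is \emph{nontrivial} if its class is nonzero. It is \emph{minimal} if it is nonempty and properly contains no nonempty cocycle. Every cocycle is a disjoint union of minimal ones.

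We identify the homology and cohomology of a complex with those of its subdivisions. If an $r$-dimensional polytope $\rho$ is a union of $r$-simplices, then $\eta(\rho)$ denotes the sum of $\eta$ over these simplices. If $\eta$ is a cocycle of a subdivision of $\K_0$, then $\rho\mapsto\eta(\rho)$ is a cocycle of $\K_0$ in the same class.

\begin{lemma}\label{lem:ext}
Let $\mathsf L$ be a subcomplex of $\K$ and let $\xi\in\HH^r(\K)$. If an $r$-cocycle $y$ of $\mathsf L$ agrees with $\xi$ on all $r$-cycles of $\mathsf L$, then $y$ extends to a cocycle of $\K$ in the class $\xi$.
\end{lemma}
\begin{proof}
Choose $\eta\in\xi$. The cochain $y+\eta|_{\mathsf L}$ vanishes on all cycles of $\mathsf L$, so it is a coboundary $\delta\varphi$ there. Extend $\varphi$ by zero and take $\eta+\delta\varphi$.
\end{proof}

\begin{lemma}\label{lem:draw}
Fix a geometric complex $\K_0$ with rational vertices. Given rational convex polytopes, each contained in a simplex of $\K_0$, one can compute in polynomial time a subdivision of $\K_0$ in which each of them is a subcomplex.
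\end{lemma}
\begin{proof}
Take the arrangement of hyperplanes defining the given polytopes and the simplices of $\K_0$. The ambient dimension is fixed, so the arrangement has polynomial size and is computable in polynomial time. Barycentrically subdivide its cells inside $|\K_0|$.
\end{proof}

\subsection{Two hard problems}

In \uncut{} we colour the vertices of a graph with two colours so as to minimise the number of monochromatic edges. In \decode{} we are given a solvable system $Ax=b$ over $\Z$ and seek a solution with the fewest ones. This is the nearest codeword problem in parity-check form. Both problems are NP-hard~\cite{GJS,BMT}.

Two problems are \emph{equivalent with preservation of approximation} if, in each direction, an exact polynomial-time algorithm yields an exact one, and an $\alpha(n)$-approximation yields a $(1+\varepsilon)\alpha(n^{O(1)})$-approximation. Here $\alpha$ is nondecreasing and $\varepsilon>0$ is any constant.

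\section{Problem definitions and basic structure}

\begin{problem}[THS]
Given a complex $\K$ and a non-bounding $r$-cycle $\zeta$, find a smallest \emph{hitting set}, that is, a set of $r$-simplices that meets every cycle homologous to $\zeta$.
\end{problem}

\begin{problem}[\textsc{Global THS}]
Given $\K$ and $r$ with $\HH_r(\K)\neq0$, find a smallest set that is a hitting set for some non-bounding $r$-cycle.
\end{problem}

\subsection{Hitting sets are cocycles}

\begin{lemma}\label{lem:cocycle}
A set $S$ is a hitting set if and only if it contains an odd cocycle. Such a cocycle can be found in polynomial time. Every inclusion-minimal hitting set is a minimal cocycle.
\end{lemma}
\begin{proof}
An odd cocycle takes the value $1$ on every cycle homologous to $\zeta$, so it meets each of them. Conversely, let $p$ be the projection of $r$-chains onto the coordinates in $S$, and let $\mathsf B_r$ be the space of boundaries. If $S$ is a hitting set, then $p(\zeta)\notin p(\mathsf B_r)$. Gaussian elimination gives a linear form on $\Z^S$ that vanishes on $p(\mathsf B_r)$ and is $1$ on $p(\zeta)$. This form is an odd cocycle contained in $S$. Finally, an odd cocycle is a disjoint union of minimal cocycles, and one of these is odd.
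\end{proof}

So \textsc{Global THS} asks for a smallest nontrivial cocycle. Lemma~\ref{lem:cocycle} also answers the question in~\cite{BRZ21} of whether optimal solutions are cocycles in general complexes.\footnote{The abstract of~\cite{BRZ23} announces a $2$-complex whose minimal hitting set is not a cocycle. We have not examined that example. Under the definitions of~\cite{BRZ21}, which are the ones used here, Lemma~\ref{lem:cocycle} excludes this.}

For the rest of this section let $r\ge1$. Each equation $\delta\eta(\tau)=0$ involves a single block. Hence the cocycle space is the direct sum of the spaces $Z_B$ of cocycles contained in the blocks $B$. In particular, every minimal cocycle lies in one block, and some block is active.

\begin{lemma}\label{lem:circuit}
Let $f$ and $g$ be nonzero linear forms on $Z_B$. There is a minimal cocycle $C\subseteq B$ with $f(C)=g(C)=1$.
\end{lemma}
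\begin{proof}
Consider the vectors $(\eta,f(\eta),g(\eta))$ for $\eta\in Z_B$, with coordinates indexed by $B$ and two new elements $e_f,e_g$. Their minimal nonempty supports are the circuits of a binary matroid. These circuits come precisely from the minimal cocycles $\eta$. In any matroid, being equal or lying on a common circuit is an equivalence relation~\cite[Section 4.1]{Ox}.

Let $\sigma,\sigma'\in B$ be distinct facets of $\tau$. The cocycle $\delta(\sigma\cap\sigma')$ contains these two facets of $\tau$ and no others. So a minimal cocycle inside it that contains $\sigma$ also contains $\sigma'$. Thus all elements of $B$ are equivalent. Minimal cocycles span $Z_B$, so each of $e_f,e_g$ lies on a circuit with an element of $B$. Therefore some circuit contains both $e_f$ and $e_g$.
\end{proof}

\subsection{Topological invariance}

\begin{lemma}\label{lem:inv}
Suppose $(\K,\zeta)$ and $(\K',\zeta')$ triangulate the same space $X$ and represent the same class $z$. If one is wild, so is the other.
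\end{lemma}
\begin{proof}
The cycle $\zeta$ contains a maximal simplex exactly when some point $x$ has a neighbourhood of dimension at most $r$ and $z$ has nonzero image in $\HH_r(X,X\setminus x)$. This condition does not involve the triangulation.

Call a block \emph{proper} if it is not a single maximal simplex. Only proper blocks can be branched. Let $A$ and $A'$ be the $(r-1)$-skeleta of $\K$ and $\K'$. The sets $U_B$ are the components of $X\setminus A$. Write $X_B$ for the closure of $U_B$.

A closed set of dimension at most $r-1$ is nowhere dense in an open simplex of dimension at least $r$. It does not disconnect an open simplex of dimension at least $r+1$~\cite[Chapter IV]{HW}. Hence, for proper $B$, the set $U_B\setminus A'$ is connected and dense in $U_B$. It therefore lies in $U_{B'}$ for a proper block $B'$ of $\K'$, and $X_B\subseteq X_{B'}$. By symmetry, $B\mapsto B'$ is a bijection of proper blocks with $X_B=X_{B'}$. We check that it preserves the three properties.

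\emph{Active.} The closure $Y_B$ of $X\setminus X_B$ is a subcomplex whose $r$-simplices are those outside $B$. By Lemma~\ref{lem:cocycle}, $B$ is active exactly when $z$ is not in the image of $\HH_r(Y_B)$.

\emph{Branched.} If $\dim X_B=r+1$, then $\HH_{r+1}(X_B,X_B\setminus x)$ has rank $c-1$ at an interior point $x$ of an $r$-simplex with $c$ cofacets. It has rank $1$ inside an $(r+1)$-simplex. So $B$ is branched exactly when $\dim X_B\ge r+2$ or the points where this rank is at least $2$ form a set of dimension at least $r$.

\emph{Essential.} For $r=1$ the set $A'$ is finite. Every point of $U_B$ is interior to a simplex of dimension at least $2$ or to an edge of a triangle. So a loop in $U_B$ can be pushed off $A'$, and it then lies in $U_{B'}$.
\end{proof}

\section{THS on tame instances}

\begin{algo}\label{alg:tame}\leavevmode
\begin{enumerate}
\item If $r=0$, return the vertex set of a smallest component that contains an odd number of vertices of $\zeta$. Otherwise, if $\zeta$ contains a maximal simplex, return that simplex.
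\item Compute the blocks and discard the inactive ones.
\item Find a smallest odd cocycle in each remaining block. Use Lemma~\ref{lem:unbr} if the block is unbranched, and Lemma~\ref{lem:iness} otherwise.
\item Return the smallest cocycle found.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:unbr}
A smallest odd cocycle in an active, proper, unbranched block $B$ can be found in time $O(|B|\cdot|B\cap\zeta|)$.
\end{lemma}
\begin{proof}
Form a multigraph whose nodes are the cofacets of members of $B$ and one more node $\infty$. Each $\sigma\in B$ is an edge, joining its two cofacets or joining its only cofacet to $\infty$. A subset of $B$ is a cocycle when its degree is even at every node other than $\infty$, and then the degree is even at $\infty$ too. So we need a shortest cycle with an odd number of edges in $\zeta$.

Use the standard double cover. Its nodes are pairs $(x,i)$ with $i\in\Z$, and an edge changes $i$ exactly when it belongs to $\zeta$. Every odd cycle through $x$ lifts to a path from $(x,0)$ to $(x,1)$. Every such path projects, modulo $2$, to an odd cocycle of size at most its length. It suffices to run breadth-first search from one endpoint of each edge in $B\cap\zeta$.
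\end{proof}

\begin{lemma}\label{lem:iness}
Let $r=1$. One can test in polynomial time whether a block is essential. If it is active and not essential, a smallest odd cocycle in it can be found in polynomial time.
\end{lemma}
\begin{proof}
Split every vertex of $\K$ into one copy for each component of its link. Every simplex of positive dimension lifts uniquely to the resulting complex, and the space is unchanged away from the vertices. Let $G_B$ be the graph formed there by the edges of $B$. Triangles lift to triangles, so every cut of $G_B$ belongs to $Z_B$.

The links of the new vertices are connected. Thus a cycle of $G_B$ can be pushed off the vertices into $U_B$. Conversely, a loop in $U_B$ lifts, and is homotopic to a closed walk in $G_B$. So $B$ is inessential exactly when every cycle of $G_B$ bounds in $\K$. Equivalently, every element of $Z_B$ vanishes on all cycles of $G_B$, which means that $Z_B$ is the cut space of $G_B$. This is tested by comparing dimensions.

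In that case, let $T$ be the set of vertices of $G_B$ that have odd degree in $B\cap\zeta$. The set $T$ has even size, and the cut $\delta W$ is an odd cocycle exactly when $|W\cap T|$ is odd. Padberg and Rao~\cite{PR} find a minimum cut with this property in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Invariance is Lemma~\ref{lem:inv}. Activity is tested by linear algebra, branching by inspection, and essentiality by Lemma~\ref{lem:iness}.

Step~1 of Algorithm~\ref{alg:tame} is correct by Lemma~\ref{lem:cocycle}, since the minimal $0$-cocycles are the components and a maximal $r$-simplex is itself a cocycle. If Step~1 does not apply to a tame instance, then every active block is proper. Each is moreover unbranched, or is inessential with $r=1$. An optimal solution is an odd cocycle within one block, so Steps~2--4 find one.
\end{proof}

\section{Hardness results}

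Fix a wild instance $(\K_0,\zeta_0)$ with rational vertices, and a block $B$ that witnesses wildness. We may assume that some $\sigma\in B$ has at least three cofacets. Indeed, replace $\K_0$ by its barycentric subdivision and $B$ by the corresponding block from the proof of Lemma~\ref{lem:inv}. A flag of faces of dimensions $2,\dots,r+2$ is then an $r$-simplex with at least six cofacets.

Choices that depend only on $\K_0$ are constants of the reduction, so we only need to prove that they exist. We first construct weighted instances, and then remove the weights.

\begin{definition}
Let $I$ be an instance of \uncut{} or \decode. A \emph{model} of $I$ is a subdivision $\K$ of $\K_0$ with weights $w\in\{0,1,\infty\}$ on its $r$-simplices such that:
\begin{enumerate}
\item[(M1)] for each solution of $I$ of cost $c$, there is an odd cocycle of weight at most $c$;
\item[(M2)] from each nontrivial cocycle $\eta$ of finite weight, one can compute in polynomial time a solution of $I$ of cost at most $w(\eta)$.
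\end{enumerate}
Simplices of weight $\infty$ are called \emph{forbidden}.
\end{definition}

\subsection{Models of \decode{} for $r\ge2$}

The forms $\eta\mapsto\eta(\zeta_0)$ and $\eta\mapsto\eta(\sigma)$ are nonzero on $Z_B$. For the second, take the coboundary of a facet of $\sigma$. By Lemma~\ref{lem:circuit}, we can fix an odd minimal cocycle $C$ containing $\sigma$.

\paragraph{Three families of checks.}
Let $Ax=b$ have $p$ equations and variables $x_1,\dots,x_q$. Regard $b$ as column $0$ of $A$. Let $J$ consist of the pairs $(j,i)$ with $1\le j\le q$ and $1\le i\le2p$, together with the pairs $(0,i)$ with $1\le i\le2p+1$. Define three families of subsets of $J$.
\begin{itemize}
\item $\PP_1$ consists of the sets $\{(j,i),(j,i+1)\}\subseteq J$ with $i$ odd.
\item $\PP_2$ consists of the sets $\{(j,i),(j,i+1)\}\subseteq J$ with $i$ even.
\item $\PP_3$ consists of the nonempty sets $\{(j,i):A_{ij}=1\}$, one for each row $i$.
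\end{itemize}
Within each family, the members are disjoint. Call $y\in\Z^J$ \emph{valid} if its total sum is $1$ and its sum over every member of every family is $0$.

The first two families say that $y_{(j,i)}$ has a value $x_j$ independent of $i$. The total sum is then $x_0$, and the third family says that $Ax=x_0b$. So valid vectors correspond to solutions of $Ax=b$. Call the indices $(j,1)$ with $j\ge1$ \emph{charged}. The cost of a solution is the number of charged ones in the corresponding vector. From now on, number $J$ as $\{1,\dots,N\}$.

\paragraph{The gadget.}
Fix three cofacets $\tau_1,\tau_2,\tau_3$ of $\sigma$ and an $r$-dimensional box $Q_0$ in the interior of $\sigma$. Fix thin prisms $Q_i$ over $Q_0$, with $Q_i\setminus Q_0$ in the interior of $\tau_i$. Choose affine coordinates in which
\[
Q_0=[0,N]\times[0,2]\times[0,1]^{r-2},\qquad Q_i=Q_0\times[0,N+1].
\]
The second coordinate is where we use $r\ge2$. For $j\in J$, put
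\[
S_j=[j-1,j]\times[0,1]\times[0,1]^{r-2}\subseteq Q_0 .
\]
If $P$ is the $t$-th member of $\PP_i$, so that $1\le t\le N$, define a region in $Q_i$ by
\[
R_{i,P}=\bigcup_{j\in P}\bigl(S_j\times[0,t+1]\bigr)\;\cup\;\bigl([0,N]\times[1,2]\times[0,1]^{r-2}\times[t,t+1]\bigr).
\]
It consists of columns joined by a horizontal bar. If $j$ lies in no member of $\PP_i$, call $S_j\times[0,N+1]$ a \emph{free column} of $Q_i$.

The regions and free columns of $Q_i$ have disjoint interiors. Each is a union of unit cubes connected through facets. Moreover, $R_{i,P}\cap Q_0=\bigcup_{j\in P}S_j$. By Lemma~\ref{lem:draw}, compute a subdivision $\K$ in which all unit cubes of the three prisms are subcomplexes.

\paragraph{Weights.}
Forbid the $r$-simplices of $\K$ that lie
\begin{enumerate}
\item in an $r$-simplex of $\K_0$ that does not belong to $C$;
\item in $\sigma$, but in no $S_j$; or
\item in the boundary of a region $R_{i,P}$, but not in $Q_0$.
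\end{enumerate}
Give weight $1$ to the $r$-simplices in $S_j$ for each charged $j$, and weight $0$ to the rest.

\begin{lemma}\label{lem:high}
This is a model of the system $Ax=b$.
\end{lemma}
\begin{proof}
(M1). Let $y$ be valid. Let $\mathsf L$ be the subcomplex of $\K$ covering the $r$-skeleton of $\K_0$ and the three prisms. We build a cocycle $\theta$ of $\mathsf L$. First put into $\theta$ one $r$-simplex from each member of $C\setminus\{\sigma\}$, and one from each $S_j$ with $y_j=1$.

The base of a region $R_{i,P}$ contains an even number of the chosen simplices. Pair them up. Join each pair by a path of $(r+1)$-simplices inside the region, in which consecutive simplices share a facet. Add the shared facets to $\theta$ modulo $2$. In a free column with $y_j=1$, similarly join the chosen simplex to an $r$-simplex in the top face, and add that simplex as well.

Now every $(r+1)$-simplex of $\mathsf L$ has an even number of facets in $\theta$. No added simplex is forbidden: all its cofacets in $Q_i$ lie in one region or free column, and it is either interior to that set or on top of a free column. The weight of $\theta$ is the number of charged ones of $y$.

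For each $r$-simplex $\rho$ of $\K_0$ we have $\theta(\rho)=C(\rho)$. For $\rho=\sigma$ this uses $\sum_jy_j=1$. Since $\mathsf L$ deformation retracts onto the $r$-skeleton of $\K_0$, the cocycle $\theta$ agrees with $[C]$ on all cycles of $\mathsf L$. Lemma~\ref{lem:ext} extends it to an odd cocycle of $\K$. All simplices outside $\mathsf L$ have weight $0$.

(M2). Let $\eta$ be nontrivial and of finite weight, and put $y_j=\eta(S_j)$. By rule~1, the cocycle of $\K_0$ induced by $\eta$ is contained in $C$. It is nonzero, so it equals $C$. By rule~2, $\sum_jy_j=\eta(\sigma)=1$. By rule~3,
\[
\sum_{j\in P}y_j=\eta(\partial R_{i,P})=0 .
\]
So $y$ is valid. Each charged one of $y$ contributes at least $1$ to $w(\eta)$.
\end{proof}

\subsection{Models of \uncut{} for $r=1$}

\paragraph{A loop through the branching edge.}
Let $D$ be the incidence graph of the edges of $B$ and their triangles, drawn by joining midpoints to barycentres. The set $U_B$ is covered by closed simplices with their vertices removed. These sets are convex and meet $D$ in connected graphs, and any two that intersect share a node of $D$. So every loop in $U_B$ is homotopic to a loop in $D$. Since $B$ is essential, $D$ contains a simple cycle $\Gamma$ that does not bound in $\K_0$.

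If $\Gamma$ passes through $\sigma$, put $\gamma=\Gamma$. Otherwise take a shortest path in $D$ from $\sigma$ to $\Gamma$, and cut $\Gamma$ open where this path ends. Lead the two loose ends to $\sigma$ along two disjoint parallel copies of the path. Join them by a short arc in a triangle at $\sigma$ other than the one through which they arrive.

In both cases we obtain a non-bounding simple closed polygon $\gamma\subseteq U_B$ in the $2$-skeleton that crosses $\sigma$. It meets the $1$-skeleton in finitely many points, at each of which it passes from one triangle to another.

Some cocycle takes the value $1$ on $[\gamma]$. So does its part in $B$, since $\gamma$ is homotopic to a walk in $B$. By Lemma~\ref{lem:circuit}, we can fix a minimal cocycle $C\subseteq B$ with
\[
C(\zeta_0)=1\qquad\text{and}\qquad C([\gamma])=1 .
\]

\paragraph{The band and the fin.}
Thicken $\gamma$, inside the triangles it traverses, to a thin annulus or M\"obius band. Parametrise this \emph{band} piecewise linearly by $(s,t)\in[0,\ell]\times[-1,1]$, with the two ends identified by $t\mapsto t$ or $t\mapsto-t$. Arrange that the band meets the $1$-skeleton exactly in the \emph{rungs} $\{i\}\times[-1,1]$ for $i=0,\dots,\ell$, and that rung $0$, which is also rung $\ell$, lies in $\sigma$.

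Near rung $0$ the band uses two triangles at $\sigma$. In a third one, attach a small square \emph{fin} $[0,1]\times[-1,1]$ along rung $0$. Apart from that rung, the fin is disjoint from the band and from the $1$-skeleton. All these data are fixed and rational.

\paragraph{Clearing the band.}
Let $F$ be the graph of all edges of $\K_0$ outside $C$. Choose $1>a_0>\dots>a_{\ell-1}>\frac12$. For each $i<\ell$ such that rung $i$ lies in $F$, replace the segment $\{i\}\times[-a_i,a_i]$ by the following detour:
\begin{itemize}
\item run along $[0,i]\times\{-a_i\}$ to rung $0$;
\item follow the three other sides of the rectangle $[0,a_i]\times[-a_i,a_i]$ in the fin;
\item return along $[0,i]\times\{a_i\}$.
\end{itemize}
The detours are nested and disjoint. If detour $i$ crosses a rung $j<i$ of $F$, it does so in the removed part, because $a_i<a_j$. We therefore obtain an embedded copy $F'$ of $F$ whose embedding is homotopic to the original one.

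The graph $F'$ avoids the part $|t|\le\frac12$ of the band, and the part $[0,\frac12]\times[-\frac12,\frac12]$ of the fin. Call the latter square \emph{page 3}. \emph{Pages 1 and 2} are the parts of the band with $|t|\le\frac12$ and with $s\le\frac12$ or $s\ge\ell-\frac12$, respectively. The three pages form a contractible book. Its \emph{spine} is the interval $[-\frac12,\frac12]$ of rung $0$.

\paragraph{Drawing the graph.}
Let $G=(V,E)$ be the input, with edges $e_1,\dots,e_m$. Choose a set $P_0$ of $2|V|$ points of the spine with $|t|<\frac14$, and name them $v^+,v^-$ for $v\in V$. Join $v^+$ at $s=0$ to $v^-$ at $s=\ell$ by a straight segment in band coordinates, called the \emph{lane} of $v$. Assign the names so that the two orders agree. The lanes are then disjoint.

Choose further sets $P_1,\dots,P_{m+1}$, each of $2|V|$ spine points, in successive disjoint subintervals of $(\frac14,\frac12)$. A \emph{bracket} between spine points $t<t'$ is the path along the three other sides of a rectangle in one page, with base $[t,t']$ and height $(t'-t)/2$. Two brackets in the same page are disjoint if their bases are disjoint or strictly nested.

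For $0\le k\le m$, match $P_k$ to $P_{k+1}$ by nested brackets. Use page~3 for $k=0$, page~1 for odd $k$, and page~2 for even $k\ge2$. These brackets form disjoint paths $W_v^+,W_v^-$, called \emph{wires}, that start at $v^+,v^-$. Each wire has exactly one point in every $P_k$, and meets the lanes only at its starting point.

For each edge $e_k=uv$, add a \emph{connector}. This is a bracket in page~3 that joins the points of $W_u^+$ and $W_v^-$ in $P_{k+1}$. Its base is disjoint from those of all other brackets in page~3.

Let $G'$ be the union of the lanes, wires and connectors. It is disjoint from $F'$. For each $v$, the lane and the two wires form a path, and contracting these paths turns $G'$ into $G$.

\paragraph{Weights.}
By Lemma~\ref{lem:draw}, compute a subdivision $\K$ in which $F'$ and all lanes, wires and connectors are subcomplexes. Forbid the edges of $F'$, of the lanes and of the wires. Give weight $1$ to the edges of the connectors, and weight $0$ to all others.

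\begin{lemma}\label{lem:low}
This is a model of $G$.
\end{lemma}
\begin{proof}
A lane, closed up along the spine, is homotopic to $\gamma$. The wires and connectors lie in the contractible book. So the value of $[C]$ on a cycle of $G'$ is the number of its lanes modulo $2$. Every lane and every connector joins a positive wire to a negative wire, so a cycle contains an even number of these in total. Hence
\begin{equation}\label{eq:par}
\text{the value of $[C]$ on a cycle of $G'$ is the number of its connectors modulo $2$.}
\end{equation}

(M1). Given a colouring of $G$, let $\theta$ contain one edge from the connector of each monochromatic edge. A cycle of $G$ has an even number of bichromatic edges. So, by~\eqref{eq:par}, $\theta$ agrees with $[C]$ on the cycles of $G'$. Both vanish on the cycles of $F'$, because $C$ is disjoint from $F$. Lemma~\ref{lem:ext} extends $\theta$ from $F'\cup G'$ to an odd cocycle of the same weight.

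(M2). Let $\eta$ be nontrivial and of finite weight. It vanishes on $F'$, so its class vanishes on every cycle of $F$. By Lemma~\ref{lem:ext}, this class has a representative in $\K_0$ that vanishes on $F$. That representative is a nonempty cocycle contained in $C$, and so $[\eta]=[C]$.

For $e\in E$, let $y_e$ be the sum of $\eta$ over the connector of $e$. Since $\eta$ vanishes on the lanes and wires, \eqref{eq:par} shows that $y_e+1$ sums to $0$ around every cycle of $G$. Thus there is a colouring, computable by graph search, whose monochromatic edges are exactly those with $y_e=1$. There are at most $w(\eta)$ of them.
\end{proof}

\subsection{Removing the weights}

\begin{lemma}\label{lem:weights}
Let $\K$ have dimension $d$ and have $m$ simplices of dimension $r$. Let $h$ assign nonnegative integers to the $r$-simplices, with value $0$ on the maximal ones. Put $E=m(1+d\,2^{d+1})$. By $\sum_\rho h(\rho)$ stellar subdivisions of simplices of dimension greater than $r$, one can construct $\K'$ such that:
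\begin{enumerate}
\item[(i)] every $r$-cocycle $\eta'$ of $\K'$ restricts to a cocycle $\eta$ of $\K$ in the same class, with $h(\eta)\le|\eta'|$;
\item[(ii)] every $r$-cocycle $\eta$ of $\K$ extends to a cocycle $\eta'$ of $\K'$ with $|\eta'|\le h(\eta)+E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Process the $r$-simplices $\rho$ with $h(\rho)>0$ in turn. Choose a maximal simplex $\Delta_1\supsetneq\rho$ of the current complex. For $t=1,\dots,h(\rho)$, subdivide $\Delta_t$ with a new vertex $v_t$. Obtain $\Delta_{t+1}$ from $\Delta_t$ by replacing its oldest vertex outside $\rho$ by $v_t$. No $r$-simplex is ever subdivided.

(i) The restriction is the cocycle induced on $\K$. Suppose $\eta(\rho)=1$. For each $t$, the cycle $\partial(\rho\cup\{v_t\})$ bounds in $\K'$. So $\eta'$ contains one of its simplices other than $\rho$, and that simplex was created together with $v_t$. Different steps give different simplices, and there are $h(\rho)$ steps for $\rho$.

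(ii) Fix a vertex $u_\rho\in\rho$, and send every vertex created for $\rho$ to $u_\rho$. This defines a simplicial map $\pi\colon\K'\to\K$, because each step sends $v_t$ to a vertex of $\Delta_t$. Put $\eta'=\pi^*\eta$.

Each step creates at most $2^{d+1}$ simplices of dimension $r$. For $t>d$, all vertices of $\Delta_t$ outside $\rho$ were created for $\rho$. In such a step, $\pi$ collapses every new $r$-simplex except $(\rho\setminus\{u_\rho\})\cup\{v_t\}$, which it maps to $\rho$. Therefore
\[
|\eta'|\le|\eta|+\sum_\rho\bigl(d\,2^{d+1}+h(\rho)\eta(\rho)\bigr)\le h(\eta)+E.\qedhere
\]
\end{proof}

\subsection{Completing the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $I$ be an instance of \uncut{} if $r=1$, or of \decode{} if $r\ge2$. Construct a model $(\K,w)$ in polynomial time by Lemma~\ref{lem:low} or Lemma~\ref{lem:high}. Let $M$ be one more than the number of edges or variables of $I$, so that every solution costs less than $M$.

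Fix an integer $\kappa\geq1$ and put $\lambda=\kappa E+1$, with $E$ as in Lemma~\ref{lem:weights}. Set $h=0$ on maximal $r$-simplices, and $h=\lambda\min(w,M)$ on the others. The resulting subdivision $\K'$ has polynomial size, since $d$ is fixed. Let $\zeta$ be the subdivision of $\zeta_0$. By (M1) and Lemma~\ref{lem:weights}(ii),
\[
\opt(\K',\zeta)<\lambda\bigl(\opt(I)+1/\kappa\bigr).
\]

Conversely, take a hitting set of size $s$ in $\K'$. Extract an odd cocycle from it, restrict this cocycle to $\K$, and delete its maximal simplices. These simplices are cocycles and do not occur in $\zeta$. So the result is an odd cocycle $\eta$ with $h(\eta)\le s$. If $s<\lambda M$, then $w(\eta)\le s/\lambda$, and (M2) gives a solution of $I$ of cost at most $s/\lambda$. If $s\ge\lambda M$, any solution of $I$ meets that bound. In particular,
\[
\opt(I)\le\opt(\K',\zeta)/\lambda<\opt(I)+1/\kappa .
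\]
This proves NP-hardness. Instances with $\opt(I)=0$ can be solved directly. For the others, an $\alpha$-approximation for THS gives a $(1+1/\kappa)\alpha$-approximation for $I$.

It remains to give the reductions in the other direction. By Lemma~\ref{lem:cocycle}, THS is \decode{} for the system $\delta\eta=0$, $\eta(\zeta)=1$. For $r=1$, the fixed space has a constant number of odd cohomology classes. For a representative $\eta_0$ of each, we minimise $|\eta_0+\delta f|$ over vertex colourings $f$. This is \uncut{} on the $1$-skeleton after each edge outside $\eta_0$ is replaced by a path of length two. Indeed, such a path needs one monochromatic edge if its ends have different colours, and none otherwise.
\end{proof}

\begin{theorem}\label{thm:global}
Fix $\K_0$ and $r$ with $\HH_r(\K_0)\ne0$. Suppose that some $r$-cycle contains a maximal simplex, or that all non-bounding $r$-cycles give tame instances. Then \textsc{Global THS} is polynomial on the triangulations of $|\K_0|$. Otherwise the conclusions of Theorem~\ref{thm:main}(c) hold for \textsc{Global THS} on the subdivisions of $\K_0$.
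\end{theorem}
\begin{proof}
Both conditions are topological, by Lemma~\ref{lem:inv} and its proof. Under the first, the optimum is one maximal simplex, which linear algebra finds. In general, the global optimum is the least THS optimum over a homology basis. This settles the second case and gives the reductions to \uncut{} and \decode.

For hardness, use the reduction above with any wild $\zeta_0$. Property (M2) covers all nontrivial cocycles. Deleting maximal simplices does not change the class of a cocycle, since no cycle contains one. So the same bounds hold for the global optimum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:man}]
The case $r=0$ is tame by definition. If $r=d$, all $r$-simplices are maximal. If $r=d-1\geq1$, no block is branched.

If $1\le r\le d-2$, every $r$-simplex lies in an $(r+2)$-simplex. So none is maximal and every block is branched. For $r=1$, removing the vertices leaves $M$ connected, and every loop can be pushed off them. The unique block is then essential, because $\HH_1(M)\neq0$. Now apply Theorems~\ref{thm:main} and~\ref{thm:global}.
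\end{proof}

\section{An FPT algorithm}\label{sec:fpt}

Lemma~\ref{lem:cocycle} turns THS into a linear system in which all equations but one have $r+2$ variables. We can therefore branch on violated equations, a standard technique for sparse systems (see~\cite{AKKT}).

\begin{theorem}
One can decide whether a hitting set of size at most $k$ exists in time $(r+1)^k\,n^{O(1)}\le k!\,n^{O(1)}$. The same holds for \textsc{Global THS}.
\end{theorem}
\begin{proof}
For each $\rho\in\zeta$, start a search from $S=\{\rho\}$. If $S$ is a cocycle, end the branch, and accept if $S$ is odd. Otherwise, if $|S|<k$, choose an $(r+1)$-simplex $\tau$ with an odd number of facets in $S$. Branch on adding each of its at most $r+1$ other facets.

Let $\eta$ be an optimal solution, with $|\eta|\le k$. It is a minimal cocycle and meets $\zeta$. If $\emptyset\ne S\subsetneq\eta$, then $S$ is not a cocycle, and the chosen $\tau$ has a facet in $\eta\setminus S$. So some branch reaches $\eta$.

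A complex containing an $r$-simplex has $n\ge2^{r+1}-1$. Hence $(r+1)^k\le k!\,e^{r+1}\le k!\,(n+1)^2$. For the global problem, run the algorithm on each member of a homology basis.
\end{proof}

This is consistent with the W[1]-hardness result of~\cite{BRZ21}. That reduction lists only the simplices of dimensions $r$ and $r+1$, and its full complex has exponential size.

\section{Conclusion and discussion}

Over $\Z$, every pair of a compact polyhedron and a nonzero homology class has one of three complexities. THS on it is polynomial, or equivalent to \uncut, or equivalent to \decode.

The equivalences transfer known approximation results to each wild space. For $r=1$ there is a randomised $O(\sqrt{\log n})$-approximation~\cite{ACMM}. For $r\ge2$, every constant factor is NP-hard~\cite{ABSS}. Two recent results strengthen these statements, although none of our proofs depends on them. A preprint~\cite{OAI} shows that \uncut{} is NP-hard to approximate within every constant, and this carries over to $r=1$. The polynomial-factor hardness of nearest codeword due to OpenAI, described in~\cite{Gao}, gives hardness within $n^c$ for $r\ge2$, where $c>0$ depends on the instance $(\K_0,\zeta_0)$.

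We have not treated other coefficient fields, or the variant of~\cite{RS} in which simplices of dimension below $r$ are removed. It would be interesting to know whether these admit similar classifications.

\begin{thebibliography}{99}\small
\bibitem{ACMM} A.~Agarwal, M.~Charikar, K.~Makarychev, Y.~Makarychev. $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. STOC 2005.
\bibitem{ABSS} S.~Arora, L.~Babai, J.~Stern, Z.~Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. \emph{J. Comput. Syst. Sci.} 54 (1997).
\bibitem{AKKT} V.~Arvind, J.~K\"obler, S.~Kuhnert, J.~Tor\'an. Solving linear equations parameterized by Hamming weight. \emph{Algorithmica} 75 (2016).
\bibitem{At} G.~Atneosen. \emph{On the embeddability of compacta in $n$-books}. PhD thesis, Michigan State University, 1968.
\bibitem{BRZ21} U.~Bauer, A.~Rathod, M.~Zehavi. The complexity of high-dimensional cuts. arXiv:2108.10195, 2021.
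\bibitem{BRZ23} U.~Bauer, A.~Rathod, M.~Zehavi. On computing homological hitting sets. ITCS 2023, LIPIcs 251, 13:1--13:21.
\bibitem{BMT} E.~Berlekamp, R.~McEliece, H.~van Tilborg. On the inherent intractability of certain coding problems. \emph{IEEE Trans. Inform. Theory} 24 (1978).
\bibitem{BMN} G.~Borradaile, W.~Maxwell, A.~Nayyeri. Minimum bounded chains and minimum homologous chains in embedded simplicial complexes. arXiv:2003.02801, 2020.
\bibitem{CEN} E.~Chambers, J.~Erickson, A.~Nayyeri. Minimum cuts and shortest homologous cycles. SoCG 2009.
\bibitem{CF} C.~Chen, D.~Freedman. Hardness results for homology localization. \emph{Discrete Comput. Geom.} 45 (2011).
\bibitem{Gao} S.~Gao. Mathematics and efficiency of Song's CVP hardness reduction. arXiv:2610.39211, 2026.
\bibitem{GJS} M.~Garey, D.~Johnson, L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1 (1976).
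\bibitem{HW} W.~Hurewicz, H.~Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.
\bibitem{MN} W.~Maxwell, A.~Nayyeri. Generalized max-flows and min-cuts in simplicial complexes. arXiv:2106.14116, 2021.
\bibitem{OAI} OpenAI. Constant-factor hardness of Min-UnCut. Preprint, github.com/openai/math, September 2026.
\bibitem{Ox} J.~Oxley. \emph{Matroid Theory}, 2nd edition. Oxford University Press, 2011.
\bibitem{PR} M.~Padberg, M.~R.~Rao. Odd minimum cut-sets and $b$-matchings. \emph{Math. Oper. Res.} 7 (1982).
\bibitem{RS} P.~Roos Hoefgeest, L.~Slot. Robustness of persistent topological features and minimum homological cuts. arXiv:2602.23154, 2026.
\end{thebibliography}

\end{document}
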